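\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\wtB}{\widetilde{B}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Ker}{\operatorname{Ker}}

\begin{document}

\parskip8pt
\setcounter{tocdepth}{1}

\title[Specializing graded quantum cluster algebras]
{A short proof of the specialization theorem for graded quantum
cluster algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gei{\ss}, Leclerc and Schr\"oer proved that a quantum cluster algebra
specializes at $q=1$ to its classical counterpart, provided that the
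latter equals its upper cluster algebra and is graded with
finite-dimensional components. We deduce this from the quantum Laurent
phenomenon by clearing a denominator and comparing the ranks of two
free modules.
\end{abstract}

\maketitle
\tableofcontents


\section{Introduction and main result}

Fix a field $\K$ of characteristic $0$, and put
\[
R := \K[q^{\pm 1/2}], \qquad p := q^{1/2}-1, \qquad \K_1 := R/pR.
\]
For an $R$-module $V$ we identify $\K_1 \otimes_R V$ with $V/pV$.

Consider integers $m > n \ge 0$ and matrices $\Lambda \in M_m(\Z)$ and
$\wtB \in M_{m,m-n}(\Z)$ which form a compatible pair
\cite[Section~3]{BZ}. They determine a quantum cluster algebra $\cA_q$
over $R$, as well as a cluster algebra $\cA$ and an upper cluster
algebra $\cU$ over $\K$. The definitions are recalled in
Section~\ref{sec2}, where any subset of the $n$ frozen variables may be
inverted. Sending each quantum cluster variable to the corresponding
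classical one gives a surjection of $\K$-algebras
\[
\eta\colon \K_1 \otimes_R \cA_q \to \cA.
\]
The purpose of this note is to give a short proof of the following
result of Gei{\ss}, Leclerc and Schr\"oer
\cite[Theorems~1.1 and~5.1]{GLS2}.

\begin{Thm}\label{thm:main}
Suppose that
\begin{itemize}
\item[(i)] $\cA = \cU$;
\item[(ii)] $\cA$ has an algebra grading
$\cA = \bigoplus_{g \in \Z} \cA_g$ such that every cluster variable is
homogeneous and $\dim_\K \cA_g < \infty$ for all $g$.
\end{itemize}
Then $\eta\colon \K_1 \otimes_R \cA_q \to \cA$ is an isomorphism.
\end{Thm}

From \cite{GLS2} we keep the idea of comparing $\cA_q$, degree by
degree, with the upper quantum cluster algebra $\cU_q$. The proof given
there has three steps, which change as follows.

The central step \cite[Proposition~3.5]{GLS2} says that divisibility by
$p$ means the same in two adjacent quantum tori. It is proved by
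expanding the powers of a mutated variable as products of quantum
exchange binomials and comparing coefficients. We observe instead that
the specialization maps of the two tori agree on one cluster, and
therefore wherever both are defined. No expansion is needed. Next,
\cite[Lemma~4.1]{GLS2} constructs compatible gradings on all the tori
and on the upper algebras. We grade only the initial torus, and never
need to know that $\cU_q$ is graded. Finally,
\cite[Sections~2 and~5]{GLS2} combines a $\operatorname{Tor}$ criterion
with a finite length argument for the components of $\cU_q/\cA_q$. We
replace both by the fact that passing to a submodule does not increase
the rank. The only theorem on cluster algebras that we quote is the
quantum Laurent phenomenon, on which \cite{GLS2} relies as well.

We are not aware of another proof of Theorem~\ref{thm:main}, but several
papers treat related specializations. Nguyen, Trampel and Yakimov
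\cite[Section~5]{NTY} extend \cite[Proposition~3.5]{GLS2} to roots of
unity. Also at roots of unity, Ramani \cite{R} specializes the upper
algebra consistently by reducing fractions with respect to a valuation.
This is close in spirit to our Lemma~\ref{lem:agree}. Under the
different hypothesis $\cA_q = \cU_q$, the bijectivity of $\eta$ is
\cite[Corollary~3.7]{GLS2}, see also \cite[Lemma~2.8]{HW}. The
specialization of $\cU_q$ itself is determined by Oya, Qin and Yakimov
\cite{OQY} with the help of common triangular bases, and by Fei and Liu
\cite{FL} in the presence of a reddening sequence.

Section~\ref{sec2} compares the specialization maps of different seeds,
Section~\ref{sec3} transfers the grading to $\cA_q$, and
Section~\ref{sec4} contains the rank count. Section~\ref{sec5} is not
used in the proof.


\section{Quantum cluster algebras and specialization maps}\label{sec2}

We recall the definitions from \cite[Section~4]{BZ}. Seeds are indexed
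by the vertices $t$ of the $(m-n)$-regular tree, with initial vertex
$t_0$. The edges at each vertex are labelled by the mutable indices
$1,\ldots,m-n$, and the remaining $n$ indices are frozen. To each $t$
belong
\begin{itemize}
\item a cluster $x_t = (x_{1,t},\ldots,x_{m,t})$ of algebraically
independent elements of a field $F$ of rational functions over $\K$;
\item a quantum cluster $X_t = (X_{1,t},\ldots,X_{m,t})$ in a skew field
$\cF$ whose centre contains $R$. Its members commute up to powers of
$q$, and the monomials
$X_t^a := X_{1,t}^{a_1} \cdots X_{m,t}^{a_m}$ with $a \in \Z^m$ are
linearly independent over $R$.
\end{itemize}
Along an edge from $t$ to $t'$ with label $k$ only the $k$th variables
change. They obey exchange relations of the form
\begin{equation}\label{eq:exch}
\begin{aligned}
X_{k,t}X_{k,t'} &= q^{r/2}X_t^{b_+} + q^{s/2}X_t^{b_-},\\
x_{k,t}\,x_{k,t'} &= x_t^{b_+} + x_t^{b_-}.
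\end{aligned}
\end{equation}
Here $b_+,b_- \in \N^m$ are the positive and negative parts of the $k$th
column of the exchange matrix at $t$. The values of the integers $r$ and
$s$ will play no role.

Fix a set $J$ of frozen indices. These label the frozen variables which
are \emph{not} inverted. Put
$E := \{ a \in \Z^m \mid a_j \ge 0 \text{ for all } j \in J \}$, and
define the rings
\[
\cT_{q,t} := \bigoplus_{a \in E} R X_t^a, \qquad
\cT_t := \bigoplus_{a \in E} \K x_t^a, \qquad
\cU_q := \bigcap_t \cT_{q,t}, \qquad
\cU := \bigcap_t \cT_t.
\]
The $R$-algebra $\cA_q$ is generated by all $X_{i,t}$ together with the
inverses of the frozen variables whose index is not in $J$. The
$\K$-algebra $\cA$ is defined in the same way from the $x_{i,t}$. The
\emph{quantum Laurent phenomenon} is the inclusion
\begin{equation}\label{eq:laurent}
\cA_q \subseteq \cU_q,
\end{equation}
see \cite[Corollary~5.2]{BZ} for $J = \varnothing$ and
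\cite[Theorem~2.15]{GY} for arbitrary $J$.

Since the $X_{i,t}$ commute up to powers of $q$, each $t$ gives a
homomorphism of $\K$-algebras
\[
\pi_t\colon \cT_{q,t} \to F, \qquad
q^{1/2} \mapsto 1, \quad X_t^a \mapsto x_t^a.
\]
Its image is $\cT_t$. Its kernel is $p\cT_{q,t}$, because the $x_t^a$
are linearly independent.

\begin{Lem}\label{lem:agree}
If $t$ and $t'$ are adjacent, then $\pi_t$ and $\pi_{t'}$ agree on
$\cT_{q,t} \cap \cT_{q,t'}$.
\end{Lem}

\begin{proof}
By \eqref{eq:exch}, each $X_{i,t'}$ lies in $\cT_{q,t}$ and satisfies
$\pi_t(X_{i,t'}) = x_{i,t'}$. So $\pi_t$ and $\pi_{t'}$ agree on the
$R$-algebra $P$ generated by $X_{1,t'},\ldots,X_{m,t'}$. Given
$u \in \cT_{q,t} \cap \cT_{q,t'}$, choose $a \in \N^m$ with
$X_{t'}^a u \in P$. Then
\[
x_{t'}^a\,\pi_t(u) = \pi_t(X_{t'}^a u)
= \pi_{t'}(X_{t'}^a u) = x_{t'}^a\,\pi_{t'}(u),
\]
and we cancel $x_{t'}^a$ in the field $F$.
\end{proof}

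The tree is connected, so all the $\pi_t$ have the same restriction to
$\cU_q$. We call it $\pi$.

\begin{Cor}\label{cor:pi}
We have $\pi(\cU_q) \subseteq \cU$, $\Ker(\pi) = p\,\cU_q$ and
$\pi(X_{i,t}) = x_{i,t}$ for all $i$ and $t$.
\end{Cor}

\begin{proof}
For $u \in \cU_q$ and any $t$, the element $\pi(u) = \pi_t(u)$ lies in
$\cT_t$, and it vanishes exactly when $p^{-1}u \in \cT_{q,t}$. This
gives the first two claims. By \eqref{eq:laurent} we have
$X_{i,t} \in \cU_q$, and $\pi(X_{i,t}) = \pi_t(X_{i,t}) = x_{i,t}$.
\end{proof}

In particular $\pi(\cA_q) = \cA$, and $\pi$ induces the surjection
$\eta\colon \cA_q/p\cA_q \to \cA$ of the introduction.


\section{Gradings}\label{sec3}

Assume from now on that $\cA = \bigoplus_{g \in \Z} \cA_g$ is an algebra
grading for which the cluster variables are homogeneous. Write
$T_q := \cT_{q,t_0}$ and $T := \cT_{t_0}$, and omit the index $t_0$ from
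the initial variables. We grade $T_q$ and $T$ by giving $X_i$ and $x_i$
the degree which $x_i$ has in $\cA$, and giving $q^{1/2}$ degree $0$.
Denote the components by $T_{q,g}$ and $T_g$. Each $T_{q,g}$ is a free
$R$-module with a basis of monomials, and $\pi_{t_0}(T_{q,g}) = T_g$.

The next lemma is standard, compare \cite{GL}.

\begin{Lem}\label{lem:graded}
We have $\cA_g = \cA \cap T_g$ for all $g$, and every $X_{i,t}$ is
homogeneous in $T_q$.
\end{Lem}

\begin{proof}
The gradings of $\cA$ and $T$ agree on $\K[x_1,\ldots,x_m]$, and every
element of $\cA_g$ is moved into this ring by multiplication with a
suitable monomial. Hence $\cA_g \subseteq T_g$. As $\cA$ is the sum of
the $\cA_g$, the first claim follows.

For the second claim we use induction along the tree, starting at $t_0$.
Suppose that the members of $X_t$ are homogeneous, and consider
\eqref{eq:exch}. Let $g_\pm$ be the degree of $X_t^{b_\pm}$. Then
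$x_t^{b_\pm} = \pi(X_t^{b_\pm})$ is a nonzero element of $T_{g_\pm}$.
The sum of these two elements is $x_{k,t}x_{k,t'}$, which is
homogeneous, so $g_+ = g_-$. Thus $X_{k,t}X_{k,t'}$ is homogeneous.
Since $X_{k,t}$ is a nonzero homogeneous element of the domain $T_q$,
the factor $X_{k,t'} \in T_q$ is homogeneous too.
\end{proof}


\section{Proof of the main result}\label{sec4}

We use the following fact: over a principal ideal domain, a submodule of
a free module $V$ is free of rank at most $\rk V$. Here $\rk V$ may be
infinite, see \cite[Theorem~IV.6.1]{H}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $g \in \Z$ put
\[
\cA_{q,g} := \cA_q \cap T_{q,g}, \qquad
\cU_{q,g} := \cU_q \cap T_{q,g}, \qquad
\cU_g := \cU \cap T_g.
\]
By Lemma~\ref{lem:graded}, the algebra $\cA_q$ is generated by
homogeneous elements. So $\cA_q = \bigoplus_g \cA_{q,g}$, and $\eta$ is
a direct sum of surjections
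\[
\eta_g\colon \cA_{q,g}/p\cA_{q,g} \to \cA_g.
\]
By Corollary~\ref{cor:pi}, $\pi$ maps $\cU_{q,g}$ to $\cU_g$ with kernel
$p\,\cU_q \cap T_{q,g} = p\,\cU_{q,g}$. The submodules
$\cA_{q,g} \subseteq \cU_{q,g}$ of $T_{q,g}$ are free, and therefore
\begin{equation}\label{eq:count}
\begin{aligned}
\dim_\K (\cA_{q,g}/p\cA_{q,g}) = \rk_R \cA_{q,g}
&\le \rk_R \cU_{q,g}\\
&= \dim_\K (\cU_{q,g}/p\,\cU_{q,g}) \le \dim_\K \cU_g.
\end{aligned}
\end{equation}
By hypothesis (i) and Lemma~\ref{lem:graded} we have $\cU_g = \cA_g$,
and by hypothesis (ii) this space is finite-dimensional. Hence the
surjection $\eta_g$ is bijective.
\end{proof}

The equality $\cA = \cU$ was not used in deriving \eqref{eq:count}, so
we also obtain an estimate which holds without it.

\begin{Cor}
Let $\cA$ be graded as in Section~\ref{sec3}. In every degree $g$ with
$\dim_\K \cU_g < \infty$ we have
$\dim_\K \Ker(\eta_g) \le \dim_\K (\cU_g/\cA_g)$.
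\end{Cor}

Finite-dimensionality is needed in the last line of the proof. We do not
address the conjecture in \cite[Section~5]{GLS2} that hypothesis (ii)
can be dropped.


\section{Examples and remarks}\label{sec5}

The motivating examples in \cite[Section~6]{GLS2} are the coordinate
rings $\C[N(w)]$ of unipotent subgroups of symmetric Kac--Moody groups.
For these, Theorem~\ref{thm:main} completes the proof of
\cite[Proposition~12.2]{GLS1}.

No frozen variable is inverted in these examples, and this is forced by
hypothesis (ii). Indeed, suppose that $x_j^{-1} \in \cA$ for a frozen
index $j$. Then some monomial $x_1^ax_j^b \ne 1$ with $a \ge 0$ has
degree $0$, and its powers are linearly independent in $\cA_0$. This is
why we kept track of the set $J$. Our proof also applies verbatim to
gradings by $\Z^r$, where this restriction does not arise.

For completeness, we indicate how \eqref{eq:laurent} for arbitrary $J$
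follows from the case $J = \varnothing$ in \cite{BZ}. The reason is the
known invariance of orders of vanishing under mutation, compare
\cite[Section~2.1]{QY}. Let $y$ be a quantum cluster variable, so that
$y$ is a Laurent polynomial in every quantum cluster by \cite{BZ}.
Suppose that $y \in \cT_{q,t'}$, and let $t$ be adjacent to $t'$. As in
the proof of Lemma~\ref{lem:agree}, we have
$X_{t'}^a y \in P \subseteq \cT_{q,t}$ for some $a \in \N^m$, and we may
take $a_j = 0$ for all $j \in J$. For $j \in J$, let $\nu_j$ denote the
least exponent of the $j$th variable in a nonzero Laurent polynomial in
$X_t$. It is additive on products. By \eqref{eq:exch} we have
$\nu_j(X_{t'}^a) = 0$, since $b_+$ and $b_-$ have disjoint supports.
Hence $\nu_j(y) \ge 0$ for all $j \in J$, that is, $y \in \cT_{q,t}$.
Starting from a quantum cluster which contains $y$, we reach every $t$
in this way.


\begin{thebibliography}{GLS2}

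\bibitem[BZ]{BZ}
A. Berenstein, A. Zelevinsky,
\emph{Quantum cluster algebras}.
Adv. Math. 195 (2005), no. 2, 405--455.

\bibitem[FL]{FL}
J. Fei, T. Liu,
\emph{Common crystal lattices and upper global bases for quantum cluster
algebras}.
arXiv:2611.38705.

\bibitem[GLS1]{GLS1}
C. Gei{\ss}, B. Leclerc, J. Schr\"oer,
\emph{Cluster structures on quantum coordinate rings}.
Selecta Math. 19 (2013), no. 2, 337--397.

\bibitem[GLS2]{GLS2}
C. Gei{\ss}, B. Leclerc, J. Schr\"oer,
\emph{Quantum cluster algebras and their specializations}.
J. Algebra 558 (2020), 411--422. Numbering as in arXiv:1807.09826.

\bibitem[GY]{GY}
K. Goodearl, M. Yakimov,
\emph{Quantum cluster algebra structures on quantum nilpotent algebras}.
Mem. Amer. Math. Soc. 247 (2017), no. 1169.

\bibitem[GL]{GL}
J. Grabowski, S. Launois,
\emph{Graded quantum cluster algebras and an application to quantum
Grassmannians}.
Proc. London Math. Soc. 109 (2014), 697--732.

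\bibitem[HW]{HW}
M. Huang, Z. Wang,
\emph{Categorification of the reduced stated $\mathrm{SL}_n$-skein
algebras of polygons}.
arXiv:2611.26922.

\bibitem[H]{H}
T. Hungerford,
\emph{Algebra}.
Graduate Texts in Mathematics, 73. Springer, New York, 1980.

\bibitem[NTY]{NTY}
B. Nguyen, K. Trampel, M. Yakimov,
\emph{Root of unity quantum cluster algebras and discriminants}.
arXiv:2012.02314.

\bibitem[OQY]{OQY}
H. Oya, F. Qin, M. Yakimov,
\emph{Integral cluster structures on quantized coordinate rings}.
arXiv:2512.05228.

\bibitem[QY]{QY}
F. Qin, M. Yakimov,
\emph{Partially compactified quantum cluster structures on simple
algebraic groups and the full Berenstein--Zelevinsky conjecture}.
arXiv:2504.05134.

\bibitem[R]{R}
M. Ramani,
\emph{A theory of noncommutative divisors}.
arXiv:2611.14936.

\end{thebibliography}
\end{document}
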